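\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\Cp}{\mathcal C^\infty_+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{\bf Uniqueness when the $L_p$ curvature is merely bounded, for negative $p$ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $C_0$ with the following property. If $\lambda\geq 2$, $p<0$ and $(1-p)\lambda^{C_0}\leq n$, then a measurable function $g$ on $\Sn$ with $\lambda^{-1}\leq g\leq\lambda$ is the $L_p$ curvature function of at most one convex body with centroid at the origin. In particular, if $g$ is even, then the $L_p$ Minkowski problem has exactly one symmetric solution, and this body satisfies the even $L_p$ Minkowski inequality. The density need not be continuous or close to a constant. The linear dependence on $1-p$ is optimal, and the polynomial dependence on $\lambda$ is necessary. Along the way, we obtain dimension-free bounds on the solution, and a spectral gap of optimal order in $n$ for its Hilbert--Brunn--Minkowski operator.
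\end{abstract}

\section{Introduction}

A convex body is a compact convex subset of $\R^n$ with interior points. It is \emph{centered} if its centroid is the origin $o$, and \emph{symmetric} if it is invariant under $x\mapsto -x$. For a convex body $K$, we denote by $h_K$, $V(K)$ and $S_K$ its support function, volume and surface area measure. The Euclidean unit ball is $B^n$, its volume is $\kappa_n$, and $v(K)=(V(K)/\kappa_n)^{1/n}$ is the volume radius of $K$. If $dS_K=f_K\,d\Ha$, then $f_K$ is the curvature function of $K$. Let $\Cp$ be the class of bodies with smooth boundary of positive Gauss curvature. For $K\in\Cp$ we have $f_K=\det A$, where $A=\nabla^2h_K+h_K\,{\rm Id}$ and the derivatives are taken on $\Sn$. We refer to Schneider \cite{Sch} for these notions.

If $o\in{\rm int}\,K$, then the cone-volume probability measure of $K$ is $dm_K=h_K\,dS_K/(nV(K))$, and the $L_p$ surface area measure of Lutwak \cite{Lut} is $dS_{p,K}=h_K^{1-p}dS_K$. Given a density $g$, the $L_p$ Minkowski problem is to solve
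\begin{equation}\label{eq:Lp}
dS_{p,K}=g\,d\Ha,
\end{equation}
which is the weak form of the Monge--Amp\`ere equation $h^{1-p}\det(\nabla^2h+h\,{\rm Id})=g$.

For $-n<p<1$ and constant $g$, the only solution is a ball, by Brendle, Choi, Daskalopoulos \cite{BCD}. Following Chen, Huang, Li, Liu \cite{CHLL} and Chen, Feng, Liu \cite{CFL}, this was extended to nearly constant densities.

\begin{theorem}[B\"or\"oczky, Saroglou \cite{BS}]\label{thm:BS}
Let $n\geq2$, $\alpha\in(0,1)$ and $p\in[0,1)$. If $\|g-1\|_{C^\alpha}$ is sufficiently small in terms of $n,\alpha,p$, then exactly one convex body containing the origin solves \eqref{eq:Lp}.
\end{theorem}

See Hu, Ivaki \cite{HI} and B\"or\"oczky, Chen, Liu, Saroglou \cite{BCLS} for further results near a constant density. Among centered bodies, the range $p\geq0$ is now understood for arbitrary data. The logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ} was proved for symmetric bodies in \cite{OAI}, and for centered bodies by Liu, Sun, Xiong \cite{LSX}. As a consequence, a centered body is determined among centered bodies by $S_{p,K}$ if $0<p<1$, and up to dilating direct summands if $p=0$.

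For $p<0$ this breaks down. Jian, Lu, Wang \cite{JLW} found smooth positive even densities with several symmetric solutions for every $p\in(-n,0)$; see also Milman \cite{Mil24}. By \cite{BS}, the bodies for which uniqueness fails are even dense. Away from nearly constant data, we know of two kinds of positive results for $p<0$ in general dimension. Milman \cite{Mil25} and Ivaki, Milman \cite{IM24} assume that the full curvature tensor of a symmetric solution is pinched. For instance, if $D^2(\frac12\|\cdot\|_K^2)$ is comparable to a Euclidean metric within a factor $\gamma>1$, then \cite{IM24} gives uniqueness for $p\geq 1-\frac{n+1}\gamma$. Shan \cite{Shan} proves uniqueness among bodies invariant under an irreducible group when $-(10n)^{-300n}<p<0$.

Our main result shows that in high dimensions two-sided bounds on the density are enough, however far apart they are. Only the determinant of the curvature tensor is involved.

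\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds. Assume that
\begin{equation}\label{eq:range}
\lambda\geq2,\qquad p<0,\qquad (1-p)\,\lambda^{C_0}\leq n,
\end{equation}
and let $g:\Sn\to[\lambda^{-1},\lambda]$ be measurable. Then \eqref{eq:Lp} has at most one centered solution.
\end{theorem}

Thus for a fixed $\lambda$, uniqueness holds down to $p=-c(\lambda)n$ in all large dimensions, while for a fixed $p$, the oscillation of $g$ may grow like a power of $n$. Since \eqref{eq:Lp} is covariant under linear maps, the same is true if $g$ is within a factor $\lambda$ of the $L_p$ curvature function of any centered ellipsoid.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:range}. Let $G\subset O(n)$ be a closed subgroup that fixes no non-zero vector, for example $G=\{\pm{\rm Id}\}$, and let $g:\Sn\to[\lambda^{-1},\lambda]$ be measurable and $G$-invariant. Then \eqref{eq:Lp} has exactly one $G$-invariant solution $K$. Moreover, every $G$-invariant convex body $L$ satisfies the $L_p$ Minkowski inequality
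\begin{equation}\label{eq:LpM}
\int_{\Sn}\Big(\frac{h_L}{h_K}\Big)^p dm_K\leq\Big(\frac{V(L)}{V(K)}\Big)^{p/n},
\end{equation}
with equality if and only if $L$ is a dilate of $K$.
\end{corollary}

The linear dependence on $1-p$ in \eqref{eq:range} is optimal, because all centered ellipsoids of volume $\kappa_n$ solve \eqref{eq:Lp} with $p=-n$ and $g\equiv1$. The next theorem shows that $\lambda^{C_0}$ cannot be replaced by a function growing more slowly than every power.

\begin{theorem}\label{thm:non}
For every $p<0$ and every $n\geq n_0(p)$, there is a smooth even function $g$ with $1\leq g\leq n^{10(1-p)}$ for which \eqref{eq:Lp} has at least two symmetric solutions.
\end{theorem}

The proof of Theorem~\ref{thm:BS} rests on a bound for the size of the solution. Chen, Feng, Liu \cite{CFL} asked whether $\lambda^{-1}\leq g\leq\lambda$ suffices for such a bound; see \cite{BS} for the formulation with $p\in[0,1)$. For $-n<p<-1$ and large $\lambda$ it does not, by \cite{JLW}. Under \eqref{eq:range} we obtain a bound for centered bodies that depends on none of $n,p,\lambda$.

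To state it together with the spectral estimate, let $K\in\Cp$ with $o\in{\rm int}\,K$, and write $h=h_K$. The Hilbert--Brunn--Minkowski operator $\Delta_K$ is defined by
$$\Delta_Kb+(n-1)b=\tr\big(A^{-1}(\nabla^2(hb)+hb\,{\rm Id})\big).$$
It is self-adjoint in $L^2(m_K)$, with Dirichlet form $\mathcal E_K(b)=\int h\langle A^{-1}\nabla b,\nabla b\rangle\,dm_K$; see Kolesnikov, Milman \cite{KM} and Milman \cite{Mil25}. The lowest eigenvalues of $-\Delta_K$ are $0$, for the constants, and $n-1$, for the functions $\langle u,e\rangle/h(u)$, $e\in\R^n$. We write $\Lambda(K)$ for the next eigenvalue. The local form of the logarithmic Brunn--Minkowski inequality says that $\Lambda(K)\geq n$ for centered $K$, while $\Lambda(B^n)=2n$.

\begin{theorem}\label{thm:gap}
There are absolute constants $c,C>0$ such that under the assumptions of Theorem~\ref{thm:main}, every centered solution $K$ of \eqref{eq:Lp} satisfies $cB^n\subset K\subset 3B^n$. If in addition $K\in\Cp$, then
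$$\Lambda(K)\geq n-1+\lambda^{-C}n.$$
\end{theorem}

We make no claim about solutions that are not centered, so Theorem~\ref{thm:BS} is not a special case of our results. We also say nothing when $n<\lambda^{C_0}$, and we have not tried to optimize $C_0$.

Several ideas are borrowed. Testing the local Brunn--Minkowski inequality with the coordinates of the boundary point is due to Ivaki, Milman \cite{IM23}, and was used near a constant density in \cite{HI}. Improving the Brascamp--Lieb inequality through the Bochner formula goes back to Cordero-Erausquin, Fradelizi, Maurey \cite{CFM}. For the link between $\Delta_K$ and homogeneous potentials, see Kolesnikov, Livshyts, Rotem \cite{KLR}. The main new point is Lemma~\ref{lem:hardy}, a dimension-free integral inequality that takes the place of pointwise curvature pinching.

The paper is organized as follows. In Section~\ref{sec:size} we show that the support function of a solution is within $O(1/n)$ of $1$ in most directions. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}, Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in Section~\ref{sec:unique}, and Theorem~\ref{thm:non} in Section~\ref{sec:non}.

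\section{The size of a solution with bounded density}\label{sec:size}

In Sections~\ref{sec:size}--\ref{sec:unique} we assume \eqref{eq:range} and set
$$q=-p,\qquad d=n-1,\qquad \varepsilon=\frac{1+q}{n},\qquad\mbox{so that}\qquad \frac1n\leq\varepsilon\leq\lambda^{-C_0}.$$
The letters $c,C$ denote positive absolute constants that may change from line to line and do not depend on $C_0$. We write $a\lesssim b$ if $a\leq\lambda^Cb$. As $\lambda\geq2$, this notation absorbs absolute constants. We choose $C_0$ last, so a quantity that is $\lesssim\varepsilon$ may be assumed smaller than any prescribed power of $1/\lambda$. Let $\sigma$ be the uniform probability measure on $\Sn$, and let $\Delta$ be the spherical Laplacian. When the body is clear, we write $h,f,m,v$ without mentioning it. The goal of this section is the following.

\begin{proposition}\label{prop:size}
If $K\in\Cp$ is centered and $\lambda^{-1}\leq h^{1-p}f\leq\lambda$, then
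$$\lambda^{-C}\leq v^n\leq\lambda^C,\qquad h\geq c,\qquad \sigma\big(\{h>1+\lambda^C/n\}\big)\leq10^{-3}.$$
\end{proposition}

Let $K\in\Cp$ be centered, and let $X(u)=\nabla h(u)+h(u)u$ be its boundary point with normal $u$. We have $dm=v^{-n}hf\,d\sigma$ and $\int X\,dm=o$. We use four known inequalities. The first is the Blaschke--Santal\'o inequality \cite{Sch},
\begin{equation}\label{eq:san}
\int h^{-n}d\sigma\leq v^{-n}.
\end{equation}
The second is the logarithmic Minkowski inequality for centered bodies, $\int\log(h_L/h_K)\,dm_K\geq\log(v(L)/v(K))$. This is \cite[Theorem 1.2]{LSX}, and follows from \cite{OAI} in the symmetric case. We need it only for $L=B^n$:
\begin{equation}\label{eq:logM}
\int\log h\,dm\leq\log v.
\end{equation}
The third is the logarithmic Sobolev inequality on the sphere \cite{BGL},
\begin{equation}\label{eq:LSI}
\Ent_\sigma(\zeta^2):=\int\zeta^2\log\zeta^2\,d\sigma-\int\zeta^2d\sigma\cdot\log\int\zeta^2d\sigma\leq\frac2d\int|\nabla\zeta|^2d\sigma.
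\end{equation}
The fourth is Paouris' inequality \cite{Pao,ALLOPT}: a log-concave random vector $\xi$ in $\R^n$ satisfies
\begin{equation}\label{eq:Pao}
(\E|\xi|^k)^{1/k}\leq C\Big(\E|\xi|+k\max_{e\in\Sn}(\E\langle\xi,e\rangle^2)^{1/2}\Big),\qquad k\geq1.
\end{equation}

\begin{lemma}\label{lem:in}
Every centered $K\in\Cp$ satisfies $(\min h)^{n+1}\max f\geq c^nv^{2n}$.
\end{lemma}
\begin{proof}
We may assume that $v=1$. Let $r=\min h=h(e)$, and let $D$ be the projection of $K_+=K\cap\{\langle x,e\rangle\geq0\}$ onto $e^\perp$. Gr\"unbaum's inequality gives $V(K_+)\geq\kappa_n/3$, so the $d$-volume of $D$ satisfies $|D|\geq\kappa_n/(3r)$. Over $D$, the upper part of $\partial K$ is the graph of a concave function $\tau:D\to[0,r]$.

Let $x_0$ be the centroid of $D$, and let $D'=\frac12(D-x_0)$. If $x\in x_0+D'$ and $y\in D'$, then $x+y\in D$, hence $0\leq\tau(x+y)\leq r+\langle\nabla\tau(x),y\rangle$. Thus $-\nabla\tau(x)$ lies in $2r(D-x_0)^\circ$, whose $d$-volume is at most $(2r)^d\kappa_d^2/|D|$ by the Blaschke--Santal\'o inequality. The radial projection from $e+e^\perp$ to $\Sn$ does not increase area. So the normals of the graph over $x_0+D'$ form a set of at most this measure, while that part of the graph has area at least $2^{-d}|D|$. Therefore $|D|^2\leq4^dr^d\kappa_d^2\max f$, and the lemma follows.
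\end{proof}

For the rest of this section, $K$ is as in Proposition~\ref{prop:size}, dilated so that $v=1$. The function $g=h^{1+q}f$ then satisfies $\max g\leq\lambda^2\min g$. Only powers of $\lambda$ matter, so we write $\lambda$ in place of $\lambda^2$. Set
$$s=\log h,\qquad z=-\log\int h^{-q}d\sigma,\qquad d\pi=e^zh^{-q}d\sigma,\qquad \delta=\frac{z+\log2\lambda}{n-q}.$$
By \eqref{eq:san} and H\"older's inequality, $z\geq0$, and hence $\delta\geq1/n$. Both $\pi$ and $dm=gh^{-q}d\sigma$ are probability measures, so
\begin{equation}\label{eq:comp}
\lambda^{-1}e^z\leq g\leq\lambda e^z,\qquad\lambda^{-1}\pi\leq m\leq\lambda\pi.
\end{equation}
By \eqref{eq:san} again, $\int e^{(n-q)s_-}dm\leq1+\lambda e^z\leq e^{(n-q)\delta}$, where $s_\pm=\max\{\pm s,0\}$. Jensen's inequality gives $\int s_-\,dm\leq\delta$, and then \eqref{eq:logM} gives
\begin{equation}\label{eq:L1}
\int|s|\,dm\leq2\delta.
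\end{equation}
Our task is to show that $\delta\lesssim1/n$. We can integrate by parts against $\pi$, but not against $m$, since we have no control of $\nabla g$. So we will pass from $m$ to $\pi$ by \eqref{eq:comp}, always with a non-negative integrand.

\begin{lemma}\label{lem:mom}
Let $\varrho^2=\int h^2d\pi$. Then $\left(\int|X|^kdm\right)^{1/k}\lesssim\varrho$ for $1\leq k\leq\sqrt n$.
\end{lemma}
\begin{proof}
Fix $e\in\Sn$, and write $X_e=\langle X,e\rangle$ and $u_e=\langle u,e\rangle$. We have $\nabla X_e=A\nabla u_e$ and $\int X_e\,dm=0$. Since the first positive eigenvalue of $-\Delta_K$ is $d$,
\begin{equation}\label{eq:test}
d\int X_e^2\,dm\leq\int h\langle A\nabla u_e,\nabla u_e\rangle\,dm.
\end{equation}
The last integrand is non-negative. Using $\Delta u_e=-d\,u_e$ and $\langle\nabla h,\nabla u_e\rangle=X_e-hu_e$, integration by parts gives
$$\int h\langle\nabla X_e,\nabla u_e\rangle\,d\pi=(n-q)\int hu_eX_e\,d\pi+(q-1)\int X_e^2\,d\pi.$$
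Put $\alpha=\int X_e^2d\pi$ and $\beta=\int h^2u_e^2d\pi$. By \eqref{eq:comp}, we obtain $d\alpha\leq\lambda^2(n\sqrt{\alpha\beta}+q\alpha)$, and hence $\alpha\leq4\lambda^4\beta$.

Next, we integrate the identity ${\rm div}(u_e\nabla u_e)=1-nu_e^2$ against $h^2d\pi$. This yields
$$(n+2-q)\beta=\varrho^2+(2-q)\int hu_eX_e\,d\pi\leq\varrho^2+2(q+2)\lambda^2\beta,$$
so $\beta\leq2\varrho^2/n$. Thus $\int X_e^2\,dm\lesssim\varrho^2/n$ for every $e$. If $\xi$ is uniformly distributed in $K$ and $\varphi$ is $k$-homogeneous, then $\int\varphi(X)\,dm=(1+\frac kn)\,\E\varphi(\xi)$. The lemma now follows from \eqref{eq:Pao}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
We begin with a rough bound.

\medskip\noindent{\bf Claim 1.} $\delta\lesssim\varepsilon$, $\varrho\leq6$ and $h\geq c$.

\medskip
Since $h\leq|X|$, Lemma~\ref{lem:mom} with $k=4$ and the Paley--Zygmund inequality give
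\begin{equation}\label{eq:PZ}
\pi(\{h\geq\varrho/2\})\geq\lambda^{-C}.
\end{equation}
Let $\chi=\min\{1,h/\varrho\}$ and $\zeta=e^{z/2}h^{-q/2}\chi$. Then $\int\zeta^2d\sigma=\int\chi^2d\pi\in[\lambda^{-C},1]$. As $\chi/h\leq1/\varrho$ and $|\nabla h|\leq|X|$, we have
$$\int|\nabla\zeta|^2d\sigma\leq\Big(1+\frac q2\Big)^2\varrho^{-2}\int|\nabla h|^2d\pi\lesssim(1+q)^2.$$
On the other hand, by \eqref{eq:comp}, \eqref{eq:L1} and $\chi^2\log\chi^2\geq-1$,
$$\Ent_\sigma(\zeta^2)\geq\int\chi^2(z-qs+\log\chi^2)\,d\pi\geq\lambda^{-C}z-2\lambda q\delta-1.$$
So \eqref{eq:LSI} gives $z\lesssim1+q\delta+\varepsilon^2n$. By the definition of $\delta$, the same bound holds for $n\delta$. Since $q\leq\varepsilon n$, the term $q\delta$ can be absorbed, and $\delta\lesssim\frac1n+\varepsilon^2\lesssim\varepsilon$.

It follows that $\pi(\{s>1\})\leq2\lambda\delta$ is smaller than the bound in \eqref{eq:PZ}, whence $\varrho\leq6$. Finally, if $r=\min h$, then $\max f\leq\lambda e^zr^{-1-q}$. Lemma~\ref{lem:in} gives $r^{n-q}\geq c^ne^{-(n-q)\delta}$, and so $r$ is bounded below by an absolute constant.

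\medskip\noindent{\bf Claim 2.} $\int|\nabla h|^2d\pi\lesssim\delta$.

\medskip
Sum \eqref{eq:test} over an orthonormal basis. As $|X|^2=h^2+|\nabla h|^2$ and $\tr A=\Delta h+dh$, we get
$$\int|\nabla h|^2dm\leq\frac1d\int h\Delta h\,dm.$$
Let $t=\frac1d\log(h^d/f)=\frac1d\big((n+q)s-\log g\big)$, so that $|t|\leq2|s|+2\delta$. The AM--GM inequality gives $\frac1d\tr A\geq f^{1/d}=he^{-t}\geq h(1-t)$, that is, $\frac1dh\Delta h+h^2t\geq0$. We apply \eqref{eq:comp} to this function, and use $\int h\Delta h\,d\pi=(q-1)\int|\nabla h|^2d\pi$:
\begin{align*}
\int|\nabla h|^2dm&\leq\lambda\int\Big(\frac1dh\Delta h+h^2t\Big)d\pi-\int h^2t\,dm\\
&\leq\frac{\lambda^2q}{d}\int|\nabla h|^2dm+(\lambda^2+1)\int h^2|t|\,dm.
\end{align*}
Therefore $\int|\nabla h|^2dm\lesssim\delta+\int h^2|s|\,dm$. Let $k=\lfloor\sqrt n\rfloor$. By Lemma~\ref{lem:mom} and Claim 1, there is $1\leq T\lesssim1$ with $\int|X|^kdm\leq T^k\exp(-k)$. Then
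$$\int h^2|s|\,dm\leq T^2\int|s|\,dm+\int_{\{|X|>T\}}|X|^3dm\leq2T^2\delta+T^3\exp(-k)\lesssim\delta,$$
because $\delta\geq1/n$. This proves Claim 2.

\medskip
Now apply \eqref{eq:LSI} to $\zeta=e^{z/2}h^{-q/2}$. Using $h\geq c$, \eqref{eq:L1} and Claim 2, we find
$$z\leq q\int s\,d\pi+\frac{q^2}{2d}\int\frac{|\nabla h|^2}{h^2}\,d\pi\lesssim q\delta.$$
Hence $n\delta\lesssim1+q\delta$, which gives $\delta\lesssim1/n$ and $z\lesssim\varepsilon$. By \eqref{eq:L1}, there is $M\lesssim1/n$ with $\pi(\{|s|>M\})\leq10^{-4}$. Since $z+qM\lesssim\varepsilon$,
$$\sigma(\{|s|\leq M\})\geq e^{-z-qM}\pi(\{|s|\leq M\})\geq1-10^{-3}.$$
It remains to undo the dilation, which multiplied $g$ by $v^{-(n+q)}$. By \eqref{eq:comp}, the values of $g$ lie in $[\lambda^{-C},\lambda^C]$ both before and after it. So the original body satisfies $|\log v|\leq(C\log\lambda)/n$, and all three assertions follow.
\end{proof}

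\section{The spectral gap and the proof of Theorem~\ref{thm:gap}}\label{sec:gap}

To compare two solutions, we need the spectral estimate along the whole Blaschke segment joining them. Recall that a smooth positive function $f$ with $\int uf\,d\sigma=o$ is the curvature function of a unique centered body, and that this body is in $\Cp$ (Cheng, Yau \cite{CY}).

\begin{proposition}\label{prop:gap}
Let $K_0,K_1\in\Cp$ be centered, with support and curvature functions satisfying $\lambda^{-1}\leq h_i^{1-p}f_i\leq\lambda$. Let $t\in[0,1]$, and let $K$ be the centered body with curvature function $f=(1-t)f_0+tf_1$. Then $c\leq h_K\leq3$ and $\Lambda(K)\geq d+\lambda^{-C}n$.
\end{proposition}

The body $K$ is fixed until Proposition~\ref{prop:gap} has been proved. We write $\|\cdot\|_k$ for the norm of $L^k(\sigma)$.

\begin{lemma}\label{lem:tail}
We have $\lambda^{-C}\leq v^n\leq\lambda^C$, $\|f\|_2\lesssim1$, $c\leq h\leq3$, and
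$$\int\exp\big(3n(h-1)_+\big)\,d\sigma\leq\exp(\lambda^C).$$
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:size} and \eqref{eq:san}, we have $h_i\geq c$ and $\int h_i^{-n}d\sigma\lesssim1$. Since $f_i\leq\lambda h_i^{-1-q}$, it follows that $\|f\|_2\lesssim1$ and $\max f\leq C^n$. The Kneser--S\"uss inequality and the isoperimetric inequality \cite{Sch} give
$$(1-t)v(K_0)^d+t\,v(K_1)^d\leq v^d\leq\int f\,d\sigma.$$
This proves the bounds on $v$, and then $h\geq c$ by Lemma~\ref{lem:in}.

As $\int hf\,d\sigma=v^n$, the isoperimetric inequality also says that $\int(h-v)f\,d\sigma\leq0$. Using \eqref{eq:san} and $y_+^2\leq\exp(y)$ for $y=n\log(v/h)$, we deduce that
$$\int(h-v)_+f\,d\sigma\leq\int(v-h)_+f\,d\sigma\leq v\,\|f\|_2\,\big\|(\log(v/h))_+\big\|_2\lesssim\frac1n.$$
By Proposition~\ref{prop:size}, outside a set of $\sigma$-measure $2\cdot10^{-3}$ we have $h_0,h_1\leq1+\lambda^C/n$, and hence $f\geq1/(2\lambda)$. Let $H=\max\{h,h_0,h_1\}$, $\mu=n+q$ and $w=H-1+(\log\lambda)/\mu$. By Markov's inequality, there is $0<M\lesssim1/n$ such that
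\begin{equation}\label{eq:quant}
\sigma(\{w>M\})\leq1/64.
\end{equation}

Each of $f,f_0,f_1$ is at least $\lambda^{-1}H^{-1-q}$. So by the AM--GM inequality,
$$\Delta h+dH\geq df^{1/d}\geq d+\log f\geq d-\log\lambda-(1+q)(H-1),$$
and the same lower bound holds for $\Delta h_i+dH$. It passes to the maximum $H$ in the sense of distributions, and reads $\Delta w+\mu w\geq0$. Consequently $w\leq e^{\mu\tau}P_\tau w$ for $\tau\geq0$, where $P_\tau$ is the heat semigroup of the sphere. By \eqref{eq:LSI} and Gross' theorem \cite{BGL}, $P_\tau$ is a contraction from $L^2$ to $L^k$ when $e^{2d\tau}=k-1$. Since $\mu/(2d)\leq3/5$, we obtain
$$\|w_+\|_k\leq(k-1)^{3/5}\|w_+\|_2,\qquad k\geq2.$$
In particular $\|w_+\|_4\leq2\|w_+\|_2$, and \eqref{eq:quant} gives $\|w_+\|_2^2\leq M^2+\frac18\|w_+\|_4^2\leq M^2+\frac12\|w_+\|_2^2$. Thus
\begin{equation}\label{eq:Lk}
\|(h-1)_+\|_k\leq\|w_+\|_k\leq2Mk^{2/3},\qquad k\geq1.
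\end{equation}
Summing the exponential series, we get $\int\exp(3n(h-1)_+)\,d\sigma\leq C\exp(C(nM)^3)$, as required.

Finally, let $R=\max h=h(e)$. Then $h\geq R/2$ on the cap $\{\langle u,e\rangle\geq1/2\}$, whose $\sigma$-measure is at least $c^n$. So \eqref{eq:Lk} with $k=n$ gives $R/2-1\lesssim n^{-1/3}$, and $R\leq3$.
\end{proof}

Since $\Lambda(K)$ is invariant under dilations, we now assume that $v=1$. By Lemma~\ref{lem:tail}, we still have
\begin{equation}\label{eq:bounds}
c\leq h\leq|X|\leq4,\qquad\|f\|_2\lesssim1,\qquad\int\exp\big(2n(h-1)_+\big)\,d\sigma\leq\exp(\lambda^C).
\end{equation}
Let $W(x)=\frac12\|x\|_K^2$, where $\|\cdot\|_K$ is the gauge function of $K$. This convex function is smooth away from the origin, and its Hessian is bounded and positive definite. Its Legendre transform is $\frac12h^2$. As $v=1$, the measure $d\nu=(2\pi)^{-n/2}e^{-W}dx$ is a log-concave probability measure on $\R^n$, and from now on $\E$ denotes integration against $\nu$.

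Write $x=rX(u)$ with $r=\|x\|_K$ and $u\in\Sn$. Under $\nu$, the variables $r$ and $u$ are independent, $r^2$ is chi-squared with $n$ degrees of freedom, and $u$ has law $m$. We have
\begin{equation}\label{eq:W}
y:=\nabla W(x)=\frac{ru}{h},\qquad\langle x,y\rangle=r^2,\qquad\det D^2W(x)=\frac1{h^{n+1}f}.
\end{equation}
With $s=\log h$, define
$$Y=(h^{-2}-1)_++(|X|^2-1)_+,\qquad P=r^2Y+(n+1)s_++(\log f)_+.$$
By \eqref{eq:W}, the function $P$ dominates the three quantities that we will meet:
\begin{equation}\label{eq:P}
|x|^2-r^2\leq P,\qquad|x-y|^2\leq P,\qquad|y|^2-r^2-\log\det D^2W\leq P.
\end{equation}

We will use the following theorem of Milman \cite{Mil10}. Suppose that a log-concave probability measure $\nu$ on $\R^n$ satisfies $\nu(E+\tau B^n)\geq1-\exp(-\tau^2/D)$ for all $\tau>0$ and all Borel sets $E$ with $\nu(E)\geq1/2$. Then $\Ent_\nu(\zeta^2)\leq CD\int|\nabla\zeta|^2d\nu$, and consequently ${\rm Var}_\nu(\zeta)\leq CD\int|\nabla\zeta|^2d\nu$, for all locally Lipschitz $\zeta\in L^2(\nu)$.

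\begin{lemma}\label{lem:form}
If $\zeta:\R^n\to\R$ is bounded and Lipschitz with $\E\zeta=0$, then $\E[(1+P)\zeta^2]\lesssim\E|\nabla\zeta|^2$.
\end{lemma}
\begin{proof}
Let $\ell=(\log|X|)_+\geq s_+$. By \eqref{eq:bounds}, we have $Y\leq C$ and $Y\leq C(s_-+\ell)$. So for a small absolute constant $a\in(0,\frac13]$, integration in $r$ and H\"older's inequality give
\begin{align*}
\E\exp(aP)&=\int(1-2aY)^{-n/2}\exp\big(a(n+1)s_+\big)\max\{1,f\}^a\,dm\\
&\leq\Big(\int\exp(ns_-/2)\,dm\cdot\int\exp(n\ell)\,dm\cdot\int(1+f)\,dm\Big)^{1/3}.
\end{align*}
Since $dm\leq4f\,d\sigma$, the first and third integrals are $\lesssim1$ by the Cauchy--Schwarz inequality, \eqref{eq:san} and \eqref{eq:bounds}. For the second, let $\rho\leq h$ be the radial function of $K$. The image of $m$ under $X/|X|$ is $\rho^nd\sigma$, so
$$\int\exp(n\ell)\,dm=\int\rho^n\max\{1,\rho\}^nd\sigma\leq\int\exp\big(2n(h-1)_+\big)\,d\sigma.$$
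Hence $\E\exp(aP)\leq\exp(D)$ for some $1\leq D\lesssim1$.

Let $\gamma$ be the standard Gaussian measure. By \eqref{eq:P} we have $d\nu/d\gamma\leq\exp(P/2)$, so $\int(d\nu/d\gamma)^{1+2a}d\gamma\leq\exp(D)$. H\"older's inequality gives $\nu(E)\leq\exp(D)\gamma(E)^a$ for every Borel set $E$. If $\nu(E)\geq1/2$, then $\gamma(E)\geq\exp(-CD)$. By Gaussian concentration, the complement of $E+\tau B^n$ has $\gamma$-measure at most $\exp(-\tau^2/8)$ once $\tau\geq C\sqrt D$. After enlarging $C$, its $\nu$-measure is then at most $\exp(-a\tau^2/16)$. For smaller $\tau$, that measure is at most $1/2$. Thus the hypothesis of Milman's theorem holds with $CD$ in place of $D$, and both $\Ent_\nu(\zeta^2)$ and $\E\zeta^2$ are $\lesssim\E|\nabla\zeta|^2$. We conclude by the entropy inequality $a\,\E[P\zeta^2]\leq\Ent_\nu(\zeta^2)+D\,\E\zeta^2$.
\end{proof}

If $D^2W$ were bounded by $\lambda^C{\rm Id}$, the next lemma would follow from the Poincar\'e inequality. We have no such bound, and use the determinant instead.

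\begin{lemma}\label{lem:hardy}
There is $0<\Gamma\lesssim1$ such that every bounded Lipschitz vector field $U:\R^n\to\R^n$ with $\E U=o$ satisfies
$$\E\langle D^2W\,U,U\rangle\leq\Gamma\,\E\|DU\|_{\rm HS}^2.$$
\end{lemma}
\begin{proof}
Let $\Psi=\tr D^2W-n-\log\det D^2W$. This is the sum of the non-negative numbers $\tau-1-\log\tau$ over the eigenvalues $\tau$ of $D^2W$. Since $\log\tau\leq\tau/2$, we have $D^2W\leq(2\Psi+2)\,{\rm Id}$.

Let $\zeta$ be a coordinate of $U$. Integration by parts gives
$$\E[\zeta^2\tr D^2W]=\E\big[|y|^2\zeta^2-2\zeta\langle\nabla\zeta,y\rangle\big],\qquad n\,\E\zeta^2=\E\big[r^2\zeta^2-2\zeta\langle\nabla\zeta,x\rangle\big].$$
We subtract these identities and use \eqref{eq:P}:
$$\E[\Psi\zeta^2]=\E\big[(|y|^2-r^2-\log\det D^2W)\zeta^2\big]+2\,\E\big[\zeta\langle\nabla\zeta,x-y\rangle\big]\leq2\,\E[P\zeta^2]+\E|\nabla\zeta|^2.$$
Now apply Lemma~\ref{lem:form} and sum over the coordinates.
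\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
The bounds on $h_K$ are part of Lemma~\ref{lem:tail}. Let $b\in C^\infty(\Sn)$ satisfy $\int b\,dm=0$ and $\int b\,\frac uh\,dm=o$, and set $F(x)=r\,b(u)$. Then
$$\E F=0,\qquad\E\nabla F=\E[Fy]=o,\qquad\E F^2=n\int b^2dm.$$
In the variable $y$, we have $F=hb$, with $b$ extended $0$-homogeneously. Its $y$-gradient is $bX+h\nabla b$. Also, $(D^2W)^{-1}=D^2(\frac12h^2)=X\otimes X+hA$, where $A$ is extended by $Au=o$. The inverse of this matrix maps $X$ to $u/h$, and restricts to the quadratic form $A^{-1}/h$ on $u^\perp$. It follows that
$$J:=\E\big\langle(D^2W)^{-1}\nabla F,\nabla F\big\rangle=\int b^2dm+\mathcal E_K(b).$$

For $\varphi\in C_c^\infty(\R^n)$, let $\mathcal L\varphi=\tr D^2\varphi-\langle\nabla W,\nabla\varphi\rangle$, and let
$$T=\min_{\xi\in\R^n}\E\big\langle D^2W(\nabla\varphi-\xi),\nabla\varphi-\xi\big\rangle.$$
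Lemma~\ref{lem:hardy} gives $T\leq\Gamma\,\E\|D^2\varphi\|_{\rm HS}^2$. So the Bochner formula yields
$$\E(\mathcal L\varphi)^2=\E\|D^2\varphi\|_{\rm HS}^2+\E\langle D^2W\nabla\varphi,\nabla\varphi\rangle\geq(1+\Gamma^{-1})\,T.$$
As $\E\nabla F=o$, we have $-\E[F\mathcal L\varphi]=\E\langle\nabla F,\nabla\varphi-\xi\rangle$ for every $\xi$. By the Cauchy--Schwarz inequality,
$$\big(\E[F\mathcal L\varphi]\big)^2\leq JT\leq\frac{J}{1+\Gamma^{-1}}\,\E(\mathcal L\varphi)^2.$$
Since $\nabla W$ is Lipschitz, $\mathcal L$ is essentially self-adjoint on $C_c^\infty(\R^n)$, and its kernel consists of the constants. Hence the functions $\mathcal L\varphi$ are dense among the functions of mean zero in $L^2(\nu)$; compare \cite{CFM}. Letting $\mathcal L\varphi\to F$, we get $J\geq(1+\Gamma^{-1})\,\E F^2$. This says that $\mathcal E_K(b)\geq(d+n/\Gamma)\int b^2dm$.
\end{proof}

\begin{lemma}\label{lem:approx}
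Let $K$ be a centered solution of \eqref{eq:Lp} with $\lambda^{-1}\leq g\leq\lambda$. Then there are centered $K^j\in\Cp$ such that $K^j\to K$, $f_{K^j}\to f_K$ in $L^2(\sigma)$, and $(2\lambda)^{-1}\leq h_{K^j}^{1-p}f_{K^j}\leq2\lambda$.
\end{lemma}
\begin{proof}
Convolve $f_K=gh_K^{p-1}$ with smooth rotation invariant probability kernels whose supports shrink to a point. The resulting smooth positive functions have barycenter $o$, so they are the curvature functions of centered bodies $K^j\in\Cp$. These converge to $K$ by the continuity of the solution of the Minkowski problem \cite{Sch}. The last assertion holds for large $j$, because $h_K$ is positive and uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $K\in\Cp$, apply Proposition~\ref{prop:gap} with $K_0=K_1=K$. In general, the inclusions follow by Lemma~\ref{lem:approx}. Replacing $\lambda$ by $2\lambda\leq\lambda^2$ only doubles $C_0$.
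\end{proof}

\section{Stability along a Blaschke segment and the proof of Theorem~\ref{thm:main}}\label{sec:unique}

Theorem~\ref{thm:main} will follow from a dimension-free stability estimate for the classical Minkowski problem.

\begin{proposition}\label{prop:stab}
Let $K_0,K_1$ be centered convex bodies with curvature functions $f_0,f_1$, such that $\lambda^{-1}\leq h_i^{1-p}f_i\leq\lambda$ for $i=0,1$. Then
\begin{equation}\label{eq:stab}
\int(h_0-h_1)(f_1-f_0)\,d\sigma\leq\frac{\lambda^C}{n}\int(f_1-f_0)\log\frac{f_1}{f_0}\,d\sigma.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:approx}, we may assume that $K_0,K_1\in\Cp$. Let $K_t$ be the centered body with curvature function $f_t=(1-t)f_0+tf_1$. Its support function $h_t$ depends smoothly on $t$, by the implicit function theorem. Fix $t$, write $m=m_{K_t}$, and set $b=\dot h_t/h_t$ and $\psi=(f_1-f_0)/f_t$. Differentiating $\log f_t$ gives $\psi=(\Delta_{K_t}+d)b$.

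Decompose $b=b_0+b_1+b_2$ orthogonally in $L^2(m)$, where $b_0$ is constant, $b_1=\langle u,e\rangle/h_t$ for some $e\in\R^n$, and $b_2$ is orthogonal to all such functions. Let $Q=\mathcal E_{K_t}(b_2)-d\int b_2^2\,dm$. Then
$$-\int b\psi\,dm=Q-d\,b_0^2\leq Q,\qquad Q=-\int b_2\psi\,dm.$$
By Proposition~\ref{prop:gap}, $Q\geq\lambda^{-C}n\int b_2^2\,dm$, so the Cauchy--Schwarz inequality gives $Q\leq\frac{\lambda^C}n\int\psi^2dm$. Since $m$ is proportional to $h_tf_t\,d\sigma$ and $h_t\leq3$, we arrive at
$$-\int\dot h_t\,(f_1-f_0)\,d\sigma\leq\frac{3\lambda^C}{n}\int\frac{(f_1-f_0)^2}{f_t}\,d\sigma.$$
Integration over $t\in[0,1]$ gives \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_0,K_1$ be centered solutions, so that $f_i=gh_i^{-1-q}$. Then $(h_0-h_1)(f_1-f_0)\geq0$, with strict inequality wherever $h_0\neq h_1$. Moreover, $\log(f_1/f_0)=(1+q)\log(h_0/h_1)$, and $h_0,h_1\geq c$ by Theorem~\ref{thm:gap}. Hence
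$$(f_1-f_0)\log\frac{f_1}{f_0}\leq\frac{1+q}{c}\,(h_0-h_1)(f_1-f_0).$$
By \eqref{eq:stab}, the integral $I=\int(h_0-h_1)(f_1-f_0)\,d\sigma$ satisfies $0\leq I\leq\lambda^C\varepsilon I$. As $\lambda^C\varepsilon<1$, we conclude that $I=0$, and so $h_0=h_1$.
\end{proof}

For existence, we recall the variational method of Chou, Wang \cite{CW}. Note that if $G\subset O(n)$ fixes no non-zero vector, then every $G$-invariant convex body is centered.

\begin{lemma}\label{lem:var}
Let $n\geq2$ and $-n<p<0$, let $G$ be as in Corollary~\ref{cor:main}, and let $g$ be $G$-invariant, measurable and bounded between positive constants. Then the dilation invariant functional $\Phi(M)=V(M)^{-p/n}\int gh_M^p\,d\sigma$ attains its maximum among $G$-invariant convex bodies, and every maximizer has a dilate that solves \eqref{eq:Lp}.
\end{lemma}
\begin{proof}
Take a maximizing sequence $M_j$ with $v(M_j)=1$. By \eqref{eq:san}, the functions $h_{M_j}^p$ are bounded in $L^{n/|p|}(\sigma)$, hence uniformly integrable. Suppose that along a subsequence there are $x_j\in M_j$ with $|x_j|\to\infty$ and $x_j/|x_j|$ convergent. As $-M_j\subset nM_j$, we have $h_{M_j}(u)\geq|\langle x_j,u\rangle|/n\to\infty$ for almost all $u$. Then $\Phi(M_j)\to0$, which is absurd. So a subsequence converges to a maximizer.

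Let $M$ be a maximizer and let $\varphi$ be continuous and $G$-invariant. The Wulff shape $M_\tau$ of $h_Me^{\tau\varphi}$ is $G$-invariant, and $h_{M_\tau}^p\geq h_M^pe^{p\tau\varphi}$. Hence $V(M_\tau)^{-p/n}\int gh_M^pe^{p\tau\varphi}d\sigma$ is maximal at $\tau=0$. By Aleksandrov's variational lemma \cite{Sch}, $\int\varphi\,dm_M=\int\varphi gh_M^p\,d\sigma/\int gh_M^p\,d\sigma$. Both measures involved are $G$-invariant, so $S_{p,M}$ is a constant multiple of $g\,d\Ha$. A dilation makes the constant equal to $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Lemma~\ref{lem:var} provides a $G$-invariant solution $K$, and Theorem~\ref{thm:main} shows that there is no other. Therefore the maximizers of $\Phi$ are exactly the dilates of $K$. Since $m_K$ is proportional to $gh_K^p\,d\sigma$, the inequality $\Phi(L)\leq\Phi(K)$ is \eqref{eq:LpM}.
\end{proof}

\section{Non-uniqueness for polynomial oscillation and the proof of Theorem~\ref{thm:non}}\label{sec:non}

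As in \cite{BS,Mil24}, it suffices to find a body that violates \eqref{eq:LpM}. We use a long cylinder with rounded ends, smoothed at a scale polynomial in $n$.

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Fix $p<0$. All asymptotic statements refer to $n\to\infty$. Fix $e\in\Sn$, let $a=n^2$ and $\eta=n^{-2}$, and let $E$ be the ellipsoid with $h_E(u)^2=a^2u_e^2+\eta^2(1-u_e^2)$, where $u_e=\langle u,e\rangle$. With $I=[-ae,ae]$, set
$$K=B^n+E,\qquad L=K+I,\qquad g=h_K^{1-p}f_K.$$
The principal radii of curvature of $E$ are $\eta^2/h_E\leq\eta$, with multiplicity $n-2$, and $a^2\eta^2/h_E^3\leq n^6$. Thus $1\leq f_K\leq n^7$ and $1\leq h_K\leq n^3$ for large $n$. So $g$ is smooth and even, and $1\leq g\leq n^{10(1-p)}$.

We have $B^n+I\subset K\subset(1+\eta)(B^n+I)$, and the projection of $K$ onto $e^\perp$ is a ball of radius $1+\eta$. Hence $V(K)=(1+o(1))\,2a\kappa_{n-1}$ and $V(L)/V(K)=2+o(1)$. Let $\varphi=h_L/h_K=1+a|u_e|/h_K$. By Cauchy's projection formula,
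$$\int(\varphi-1)\,dm_K=\frac{2a(1+\eta)^{n-1}\kappa_{n-1}}{nV(K)}=\frac{1+o(1)}n.$$
On the set $\Omega=\{|u_e|\geq1/n\}$ we have $\varphi=2+o(1)$ uniformly. Since $f_K\geq1$,
$$m_K(\Omega)\geq\frac{a}{nV(K)}\int_\Omega|u_e|\,d\Ha=\frac{1+o(1)}n.$$
The function $\varphi^p-1-p(\varphi-1)$ is non-negative by convexity. Keeping only its integral over $\Omega$, we obtain
$$\int\varphi^p\,dm_K\geq1+\frac{p+o(1)}n+\frac{2^p-1-p+o(1)}n=1+\frac{2^p-1+o(1)}n.$$
On the other hand, $(V(L)/V(K))^{p/n}=1+(p\log2+o(1))/n$, and $2^p-1>p\log2$. So \eqref{eq:LpM} fails for large $n$. This means that $\Phi(L)>\Phi(K)$ for the functional of Lemma~\ref{lem:var} with $G=\{\pm{\rm Id}\}$. Therefore the symmetric solution provided by that lemma is different from the solution $K$.
\end{proof}

\end{document}
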